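\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bernstein inequalities for Chebyshev spaces]{$L^p$-Bernstein inequalities for arbitrary Chebyshev spaces and optimal discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $n$-dimensional Chebyshev space that contains the constants satisfies Bernstein's inequality $\|F'\|_p\le Cn\|F\|_p$, $1\le p\le\infty$, after one monotone change of variable. The constant $C$ is absolute. A related inequality holds for every weak Chebyshev space, every measure and all $0<p\le\infty$. It follows that each $L^p$ norm on such a space, including the uniform norm, can be discretized with $O(n)$ points. In particular, this holds for real exponential sums and M\"untz polynomials with no condition on the exponents.
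\end{abstract}

\maketitle

\section{Introduction and Main Results}

If $f$ is an algebraic polynomial of degree less than $n$ and $F(t)=f(\cos\pi t)$, then Bernstein's inequality gives
\begin{equation}\label{classical}
\|F'\|_{L^p[0,1]}\le\pi n\|F\|_{L^p[0,1]},\qquad 1\le p\le\infty .
\end{equation}
It implies the Marcinkiewicz inequality: the values of $F$ at $O(n)$ equally spaced points determine its $L^p$ norm up to a constant factor. Dai and Prymak \cite{DP} carried this scheme over to polynomials on $C^2$-domains. They passed from a Bernstein inequality to a bound for the oscillation on small cells, and from there to Marcinkiewicz inequalities and positive cubature formulas whose size has the order of the dimension.

No such theory exists for a general space of dimension $n$. It is true that $O(n)$ weighted points always suffice for $p=2$ \cite{BSS} and for $p=1$ \cite{RR}. But on the order of $n^{p/2}$ points may be needed for $2<p<\infty$, and exponentially many for $p=\infty$; see the surveys \cite{DKT,KKLT}. So one would like to know which property of polynomials is responsible for \eqref{classical}. We prove that in one variable the bound on the number of zeros is enough. Neither smoothness nor the possibility of multiplying functions is needed.

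\begin{defn}\label{def-cheb}
Let $K\subset\R$ be compact. An $n$-dimensional real space $V\subset C(K)$ is a weak Chebyshev space if it has a basis $u_1,\dots,u_n$ such that
\[
\det\bigl[u_l(x_i)\bigr]_{i,l=1}^n\ge0\qquad\text{for all } x_1<\dots<x_n \text{ in } K .
\]
\end{defn}

On an interval this class contains all Chebyshev (Haar) spaces, that is, those in which a nonzero function has at most $n-1$ zeros. Examples are the spans of $e^{\lambda_1x},\dots,e^{\lambda_nx}$ with distinct real $\lambda_l$, M\"untz spaces, rational functions with a fixed denominator, and solution spaces of disconjugate differential equations. The class also contains spline spaces with arbitrary knots, and it is preserved under multiplication by a positive continuous weight. We refer to \cite{BE,Ka} for background.

Throughout, $C$ denotes an absolute constant and $C_q$ a constant depending only on $q$. Their values may differ between occurrences. Our first main result is the following.

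\begin{thm}\label{thm-A}
There is an absolute constant $C_*$ with the following property. Let $V\subset C[a,b]$ be a weak Chebyshev space of dimension $n$ containing the constants. Then there is an increasing homeomorphism $\varphi:[0,1]\to[a,b]$ such that, for every $f\in V$, the function $F=f\circ\varphi$ is Lipschitz and
\begin{equation}\label{bern}
\|F'\|_{L^p[0,1]}\le C_*n\|F\|_{L^p[0,1]},\qquad 1\le p\le\infty .
\end{equation}
\end{thm}

Here the space selects the measure, as polynomials select the arcsine measure in \eqref{classical}. In the second main result the measure is arbitrary, and the derivative is replaced by an oscillation over cells. By a \emph{cell} we mean the intersection of $K$ with an interval.

\begin{thm}\label{thm-B}
Let $V\subset C(K)$ be a weak Chebyshev space of dimension $n$, and let $\mu\neq0$ be a finite positive Borel measure on $K$. Let $0<p\le\infty$ and $q=\min\{p,1\}$. For every integer $N\ge1$ there are a partition of $K$ into at most $N$ cells $R_j$ of positive measure, points $\xi_j\in R_j\cap\supp\mu$, and a real step function $g$ such that
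\begin{equation}\label{osc}
\Bigl\|f-g\sum_jf(\xi_j)\mathbf 1_{R_j}\Bigr\|_{L^p(\mu)}\le C_q\,\frac nN\,\|f\|_{L^p(\mu)},\qquad f\in V .
\end{equation}
If $p=\infty$, then in addition $|g|\le1$.
\end{thm}

\begin{rem}
\begin{enumerate}[\rm (i)]
\item The order $n$ in \eqref{bern} is sharp for every $V$ and every $\varphi$. Indeed, for $n\ge2$ some nonzero $F$ vanishes at the midpoints of $n-1$ equal subintervals of $[0,1]$, and then $\|F'\|_p\ge(n-1)\|F\|_p$.
\item If $V\subset C^1[a,b]$, the case $p=\infty$ of Theorem \ref{thm-A} gives
\[
\int_a^b\max\{|f'(x)|:\ f\in V,\ \|f\|_\infty\le1\}\,dx\le C_*n .
\]
\item Some normalization such as $1\in V$ is necessary in Theorem \ref{thm-A}, as the span of one positive, rapidly oscillating function shows. Every Chebyshev space on $[a,b]$ contains a positive function $u$, and the theorem applies to $V/u$. In Theorem \ref{thm-B} the factor $g$, which does not depend on $f$, plays this normalizing role.
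\item The rate $n/N$ in \eqref{osc} cannot be improved for trigonometric polynomials. To see this, test it on $\cos(kx+t)$ for all $t$, and note that $|e^{ik(x-\xi)}-g|\ge|\sin k(x-\xi)|$ for real $g$.
\end{enumerate}
\end{rem}

We give three applications to discretization. The first is a Marcinkiewicz inequality of optimal size for every measure.

\begin{thm}\label{thm-MZ}
Let $V,\mu,p,q$ be as in Theorem \ref{thm-B}, and let $0<\eps<1$. If $p<\infty$, there are $N\le C_qn\eps^{-1/q}$ points $\xi_j\in\supp\mu$ and weights $\lambda_j\ge0$ such that
\[
(1-\eps)\|f\|_{L^p(\mu)}\le\Bigl(\sum_{j=1}^N\lambda_j|f(\xi_j)|^p\Bigr)^{1/p}\le(1+\eps)\|f\|_{L^p(\mu)},\qquad f\in V .
\]
Moreover, every nonempty compact set $E\subset K$ contains $N\le Cn/\eps$ points $\xi_j$ such that
\begin{equation}\label{mesh}
\max_{E}|f|\le(1+\eps)\max_{1\le j\le N}|f(\xi_j)|,\qquad f\in V .
\end{equation}
\end{thm}

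These nodes and weights depend on $p$. For the measure supplied by Theorem \ref{thm-A} one can use equal weights and the same nodes for all $p\ge1$. There are also exact quadrature formulas with equal weights.

\begin{thm}\label{thm-equal}
Let $V$ and $\varphi$ be as in Theorem \ref{thm-A}, and let $\nu$ be the image of Lebesgue measure under $\varphi$. Let $N>2C_*n$.
\begin{enumerate}[\rm (i)]
\item For arbitrary points $\xi_j\in\varphi\bigl([\frac{j-1}N,\frac jN]\bigr)$, all $1\le p\le\infty$ and all $f\in V$,
\[
\frac12\|f\|_{L^p(\nu)}\le\Bigl(\frac1N\sum_{j=1}^N|f(\xi_j)|^p\Bigr)^{1/p}\le\frac32\|f\|_{L^p(\nu)},
\]
with the usual interpretation for $p=\infty$.
\item There are points $\eta_1<\dots<\eta_N$ in $[a,b]$ such that $\int f\,d\nu=\frac1N\sum_{j=1}^Nf(\eta_j)$ for all $f\in V$.
\end{enumerate}
\end{thm}

The third application concerns several variables.

\begin{cor}\label{cor-exp}
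Let $\Omega\subset\R^d$ be a finite union of $d$-dimensional simplices. For any $\lambda_1,\dots,\lambda_n\in\R^d$ and $0<\eps<1$ there is a set $Y\subset\Omega$ of at most $C_\Omega(n/\eps)^d$ points such that
\[
\max_\Omega|f|\le(1+\eps)\max_Y|f|\qquad\text{for all } f(x)=\sum_{l=1}^nc_le^{\lambda_l\cdot x},\quad c_l\in\R .
\]
The constant $C_\Omega$ depends only on $\Omega$.
\end{cor}

The paper is organized as follows. Sections \ref{sec-dec}--\ref{sec-finite} deal with a finite set $K$, where $V$ is the column space of a matrix with nonnegative maximal minors. In Section \ref{sec-dec} we study the orthogonal projection $P$ onto a weighted copy of $V$. Think of $P_{ij}^2$ as the weight of a chord joining $i$ and $j$. Positivity of the minors forces the weight of a chord to be exponentially small in the total weight of the chords that cross it. Consequently, $K$ splits into two comparable parts that interact weakly.

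In Section \ref{sec-loc} we split repeatedly, each time damping one of the two parts. The result is a weight concentrated on a set that contains many points but carries only a bounded part of the dimension. This weight replaces the fast decreasing polynomials of the classical theory. In Section \ref{sec-finite} we use it to find neighboring points at which the values of all $f\in V$ are nearly proportional, and we merge such points until at most $N$ remain. Theorems \ref{thm-A} and \ref{thm-B} are deduced in Section \ref{sec-general}, and the applications in Section \ref{sec-appl}.

We add some comments on earlier work. For polynomials, Bernstein and Marcinkiewicz inequalities with doubling weights are due to Mastroianni and Totik \cite{MT}. The pointwise Bernstein inequality on general compact sets is due to Baran \cite{Ba} and Totik \cite{To}. Norming sets of optimal size for polynomials are constructed in \cite{DP2,PV}, among other papers. Inequality \eqref{osc} is modeled on the oscillation estimate \cite[Theorem 7.1]{DP}. Our results are essentially univariate and do not contain the multivariate theorems of \cite{DP}.

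Derivative bounds for particular Chebyshev spaces, such as M\"untz and rational spaces, are treated in \cite{BE}. The closest discretization results we know are those of Kro\'o \cite{Kr1,Kr2} for exponential sums. His bounds on the number of nodes contain logarithmic factors that depend on the size and separation of the exponents. Theorem \ref{thm-MZ} and Corollary \ref{cor-exp} have no such factors. We are not aware of an earlier form of \eqref{bern}, \eqref{osc} or \eqref{mesh} for general Chebyshev spaces.

Several ingredients are borrowed. The determinant identity behind Lemma \ref{lem-decay} is a discrete form of Lenard's formula for impenetrable bosons \cite{Le}. The cutting argument in Proposition \ref{prop-cut} is of the kind used for outer $k$-planar graphs \cite{CKLLW}. In Section \ref{sec-finite} we use determinantal probability measures \cite{Ly} and the familiar device of removing a fixed proportion of the points at each step, as in \cite{Ta}. The passage from \eqref{bern} to Theorem \ref{thm-equal}(ii) follows Kane \cite{Kan}.

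\section{Positive sequences and a decomposition}\label{sec-dec}

We write $[m]=\{1,\dots,m\}$. An interval in $[m]$ is a set of consecutive integers, and $(a,c)=\{i:a<i<c\}$.

\begin{defn}
A sequence $a_1,\dots,a_m\in\R^n$ is positive if $m\ge n$ and $\det(a_{i_1},\dots,a_{i_n})>0$ whenever $i_1<\dots<i_n$. A sequence is admissible if it is a subsequence of a finite sequence that spans $\R^n$ and has all these determinants nonnegative.
\end{defn}

\begin{rem}\label{rem-adm}
Deleting terms, or multiplying them by positive numbers, preserves admissibility. Also, an admissible sequence of length at least $n$ is a limit of positive ones. To see this, replace the terms $a_i$ of the spanning sequence by $\sum_jt^{(i-j)^2}a_j$, where $0<t<1$. All minors of the matrix $[t^{(i-j)^2}]$ are positive \cite{Ka}. By the Cauchy--Binet formula the new sequence is positive, and it tends to the old one as $t\to0$.
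\end{rem}

For the rest of this section and in Section \ref{sec-loc}, we fix a positive sequence $a_1,\dots,a_m$. A \emph{weight} is a vector $w\in(0,1]^m$. Given a weight, put
\[
v_i=\sqrt{w_i}\,\Bigl(\sum_{j}w_ja_ja_j^T\Bigr)^{-1/2}a_i,\qquad P_{ij}=P_{ij}(w)=\langle v_i,v_j\rangle .
\]
The sequence $(v_i)$ is positive and $\sum_iv_iv_i^T=\mathrm{Id}$. Thus $P$ is an orthogonal projection of rank $n$, and
\begin{equation}\label{proj}
\sum_jP_{ij}^2=P_{ii}\le1,\qquad\sum_iP_{ii}=n .
\end{equation}
For $I\subset[m]$ we set
\[
G_I=\sum_{i\in I}v_iv_i^T,\qquad D(I)=\sum_{i\in I,\ j\notin I}P_{ij}^2=\tr\,(G_I-G_I^2).
\]
The eigenvalues of $G_I$ lie in $[0,1]$.

We first record the effect of damping the weight on a set.

\begin{lem}\label{lem-damp}
Let $I\subset[m]$ and $0<\lambda\le1$. Let $w'=\lambda w$ on $I$ and $w'=w$ elsewhere, and put $P'=P(w')$. Then $P'_{jj}\le P_{jj}$ for $j\in I$, and
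\[
P_{ii}\le P'_{ii}\le P_{ii}+\lambda^{-1}\sum_{j\in I}P_{ij}^2\qquad\text{for } i\notin I .
\]
\end{lem}

\begin{proof}
Let $Q=(\mathrm{Id}-(1-\lambda)G_I)^{-1}$. Then $P'_{ii}=\langle Qv_i,v_i\rangle$ for $i\notin I$, and $P'_{jj}=\lambda\langle Qv_j,v_j\rangle$ for $j\in I$. By the spectral theorem, $\mathrm{Id}\le Q\le\mathrm{Id}+\lambda^{-1}G_I$ and $\lambda Q\le\mathrm{Id}$.
\end{proof}

The next lemma is the main consequence of positivity.

\begin{lem}\label{lem-decay}
For every weight and all $1\le a<c\le m$,
\[
P_{ac}^2\le P_{aa}P_{cc}\,\exp\bigl(1-4D((a,c))\bigr).
\]
\end{lem}

\begin{proof}
For $S\subset[m]$, let $v_S$ be the list of the vectors $v_i$, $i\in S$, in increasing order. For any $I\subset[m]$, expand $\det(\mathrm{Id}-2G_I+t\,v_av_c^T)$ by the Cauchy--Binet formula and compare the coefficients of $t$. This gives
\begin{equation}\label{CB}
\bigl\langle\adj(\mathrm{Id}-2G_I)v_a,v_c\bigr\rangle=\sum_{|S|=n-1}(-1)^{|S\cap I|}\det(v_a,v_S)\det(v_c,v_S),
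\end{equation}
where $\adj$ denotes the adjugate matrix. For $I=\emptyset$ the left side is $P_{ac}$.

The product $\det(v_a,v_S)\det(v_c,v_S)$ vanishes if $S$ contains $a$ or $c$. Otherwise, by positivity, it has the sign $(-1)^{|S\cap(a,c)|}$. Hence for $I=(a,c)$ the terms in \eqref{CB} are the absolute values of the terms for $I=\emptyset$. Therefore
\[
P_{ac}^2\le P_{aa}P_{cc}\,\bigl\|\adj(\mathrm{Id}-2G_{(a,c)})\bigr\|^2 .
\]
Let $g_1,\dots,g_n$ be the eigenvalues of $G_{(a,c)}$. The last factor equals
\[
\max_l\prod_{r\ne l}\bigl(1-4g_r(1-g_r)\bigr)\le\exp\Bigl(1-4\sum_{r}g_r(1-g_r)\Bigr),
\]
because $0\le4g_r(1-g_r)\le1$. The sum in the exponent is $D((a,c))$.
\end{proof}

We can now prove the decomposition. It is important that neither $m$ nor $n$ enters the estimate.

\begin{prop}\label{prop-cut}
Fix a weight. Let $X,U\subset[m]$ with $|X|\ge8$, and let $H\ge1$ satisfy $\bigl(\sum_{j\in U}P_{jj}\bigr)^2\le e^{4H-1}$. Then there is an interval $J\subset[m]$ such that
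\begin{equation}\label{cut}
\tfrac14|X|\le|J\cap X|\le\tfrac34|X|\qquad\text{and}\qquad\sum_{i\in U\cap J,\ j\in U\setminus J}P_{ij}^2\le4H .
\end{equation}
\end{prop}

\begin{proof}
Call a pair $a<c$ a \emph{chord}, and give it the mass $P_{ac}^2$. The chord is \emph{light} if $D((a,c))\le H$. By Lemma \ref{lem-decay}, the chords that have both ends in $U$ and are not light have total mass at most $1$. So it suffices to find an interval $J$, satisfying the first condition in \eqref{cut}, such that the light chords with exactly one end in $J$ have total mass at most $2H+1$.

If $J=(a,c)$ satisfies the first condition for some light chord, we are done. Otherwise each light chord is either \emph{short}, meaning $|(a,c)\cap X|<|X|/4$, or \emph{long}, meaning $|(a,c)\cap X|>3|X|/4$. Let $I$ be minimal under inclusion among the intervals $(a,c)$ of long light chords, and let $I=[m]$ if there are none. Then $D(I)\le H$, $|I\cap X|>3|X|/4$, and every light chord with both ends in $I$ is short.

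Let $t$ be the $\lceil|X|/4\rceil$-th smallest element of $I\cap X$. If no light chord with both ends in $I$ satisfies $a\le t<c$, put $x=t$. Otherwise, fix such a chord with $c$ as large as possible, and put $x=c$. Let $J=I\cap[x]$. Since the fixed chord is short, in both cases
\[
\tfrac14|X|\le|J\cap X|\le\tfrac12|X|+2\le\tfrac34|X| .
\]

Consider the light chords with exactly one end in $J$. Those whose other end lies outside $I$ have total mass at most $D(I)\le H$. The remaining ones have ends $a'\le x<c'$ in $I$. If $x=t$, there are none. If $x=c$, then the maximality of $c$ gives $a'>t\ge a$, so that $a'\in(a,c)$ or $a'=c$. By \eqref{proj}, their total mass is at most $D((a,c))+P_{cc}\le H+1$.
\end{proof}

\section{Localizing weights}\label{sec-loc}

Let $m=2k$. We call the sets $\{1,2\},\{3,4\},\dots,\{2k-1,2k\}$ \emph{couples}. A couple is \emph{intact} for a weight $w$ if $w=1$ at both of its points. Put $\kappa=k/n$.

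\begin{prop}\label{prop-loc}
For each $0<\alpha\le1$ there is a constant $M=M(\alpha)\ge1$ with the following property. If $\kappa\ge1$, then there is a weight $w$ with at least $\kappa$ intact couples such that
\begin{equation}\label{loc}
\sum_jw_j^\alpha\le M\kappa,\qquad\sum_jw_j^\alpha P_{jj}(w)\le M .
\end{equation}
\end{prop}

The proof is an iteration, controlled by the quantity
\[
\Psi_\beta(w)=\sum_jw_j^\beta\bigl(1+\kappa P_{jj}(w)\bigr),
\]
which is nonincreasing in $\beta$. The following lemma describes one step.

\begin{lem}\label{lem-step}
There are absolute constants $L_0\ge20$ and $C_0$ for which the following holds. Let $\kappa\ge1$ and $0<\alpha/2\le\beta\le\alpha\le1$. Let $T$ be a family of $s$ intact couples for $w$. Assume that $\ell:=s/\kappa\ge L_0$ and $\Psi_\beta(w)\le6s$. Then there are a weight $w'$ and a family of $s'$ intact couples for $w'$ such that $s/5\le s'\le3s/4$ and
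\[
\frac{\Psi_{\beta+\tau}(w')}{s'}\le\frac{\Psi_\beta(w)}{s}+C_0\ell^{-\alpha/4},\qquad\text{where }\tau=\ell^{-1/8}.
\]
\end{lem}

\begin{proof}
Write $\Psi=\Psi_\beta(w)$ and $P=P(w)$, and set
\[
H=\ell^{1/4},\qquad\eta=e^{-H},\qquad\lambda=\ell^{-1/2},\qquad U=\{j:w_j\ge\eta\}.
\]
By the definition of $\Psi$,
\begin{equation}\label{massU}
\kappa\,\eta^\beta\sum_{j\in U}P_{jj}\le\Psi .
\end{equation}
Hence $\bigl(\sum_{j\in U}P_{jj}\bigr)^2\le36\ell^2e^{2H}\le e^{4H-1}$, provided that $L_0$ is large.

Apply Proposition \ref{prop-cut} with $X$ equal to the union of the couples in $T$, and let $J$ be the resulting interval. Suppose that $s_1$ couples of $T$ lie in $J$ and $s_2$ lie in its complement. An interval separates at most two couples, so
\begin{equation}\label{sizes}
s_1+s_2\ge s-2\ge s(1-2/\ell),\qquad s/5\le s/4-1\le s_1,s_2\le3s/4 .
\end{equation}
Put $U_1=U\cap J$ and $U_2=U\setminus J$. Define $w^{(1)}$ by multiplying $w$ by $\lambda$ on $U_2$, and $w^{(2)}$ by multiplying $w$ by $\lambda$ on $U_1$. The $s_r$ couples just counted remain intact for $w^{(r)}$, $r=1,2$.

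We estimate $\Psi_{\beta+\tau}(w^{(1)})$ by Lemma \ref{lem-damp}, with $P'=P(w^{(1)})$. By \eqref{cut}, the indices in $U_1$ contribute at most
\[
\sum_{j\in U_1}w_j^\beta(1+\kappa P_{jj})+4\kappa H/\lambda .
\]
The indices in $U_2$ contribute at most $\lambda^\beta\Psi$. For the remaining indices, note that $P$ and $P'$ have the same trace and $P'_{jj}\ge P_{jj}$ on $U_1$. Thus $\sum_{j\notin U}(P'_{jj}-P_{jj})\le\sum_{j\in U_2}P_{jj}$, and the terms on the left are nonnegative. By \eqref{massU}, the indices outside $U$ therefore contribute at most
\[
\eta^\tau\Psi+\kappa\,\eta^{\beta+\tau}\sum_{j\in U_2}P_{jj}\le2\eta^\tau\Psi .
\]

The same estimates hold for $w^{(2)}$, with $U_1$ and $U_2$ interchanged. Adding them, we get
\[
\Psi_{\beta+\tau}(w^{(1)})+\Psi_{\beta+\tau}(w^{(2)})\le(1+2\lambda^\beta+4\eta^\tau)\Psi+8\kappa H/\lambda\le\Psi+Cs\,\ell^{-\alpha/4}.
\]
In the last step we used $\Psi\le6s$, $\lambda^\beta\le\ell^{-\alpha/4}$, $\eta^\tau=\exp(-\ell^{1/8})$ and $\kappa H/\lambda=s\ell^{-1/4}$. Now divide by $s_1+s_2$ and use \eqref{sizes}. It follows that one of the two choices $(w',s')=(w^{(r)},s_r)$ has the required property.
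\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-loc}]
Choose $L=L(\alpha)\ge L_0$ so large that
\begin{equation}\label{choiceL}
\sum_{r\ge0}\bigl((4/3)^rL\bigr)^{-1/8}\le\frac\alpha2,\qquad C_0\sum_{r\ge0}\bigl((4/3)^rL\bigr)^{-\alpha/4}\le3 .
\end{equation}
Start with $w\equiv1$, $\beta=\alpha/2$ and all $k$ couples. Then $\ell=n\ge1$, and $\Psi_\beta(w)=2k+\kappa n=3s$. Apply Lemma \ref{lem-step} repeatedly as long as $\ell\ge L$. Each step multiplies $\ell$ by at most $3/4$. So by \eqref{choiceL}, the hypotheses $\beta\le\alpha$ and $\Psi_\beta(w)\le6s$ persist.

When the process stops we have $1\le\ell<L$, since a step divides $\ell$ by at most $5$. Thus $s\ge\kappa$ and $\Psi_\alpha(w)\le\Psi_\beta(w)\le6L\kappa$. This proves \eqref{loc} with $M=6L$.
\end{proof}

\section{Bernstein type inequality on finite sets}\label{sec-finite}

In this section we prove the discrete form of Theorem \ref{thm-B}. Here $\|\cdot\|_p$ denotes the unweighted $\ell^p$ (quasi-)norm. A \emph{sample vector} of a sequence $a_1,\dots,a_m\in\R^n$ is a vector $F=(\langle a_i,z\rangle)_{i=1}^m$ with $z\in\R^n$.

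\begin{thm}\label{thm-finite}
Let $a_1,\dots,a_m\in\R^n$ be admissible, and let $0<p\le\infty$, $q=\min\{p,1\}$ and $N\ge1$. Then there are a partition of $[m]$ into at most $N$ intervals, a marked point in each interval, and real numbers $\gamma_i$ such that every sample vector satisfies
\[
\bigl\|(F_i-\gamma_iF_{\iota(i)})_{i=1}^m\bigr\|_p\le C_q\,\frac nN\,\|F\|_p .
\]
Here $\iota(i)$ is the marked point of the interval containing $i$. If $p=\infty$, then $|\gamma_i|\le1$.
\end{thm}

We begin by finding a single couple whose two vectors are nearly proportional.

\begin{lem}\label{lem-one}
For each $0<q\le1$ there is a constant $A_q$ with the following property. For every admissible sequence $a_1,\dots,a_{2k}\in\R^n$ there are a couple, labeled $\{i,i'\}$ in some order, a number $c\in[-1,1]$ and a vector $y\in\R^{2k}$ such that
\begin{equation}\label{relation}
a_i-c\,a_{i'}=\sum_jy_ja_j
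\end{equation}
and $\|y\|_q\le A_qn/k$.
\end{lem}

\begin{proof}
Let $\alpha=q/12$, $M=M(\alpha)$ and $\kappa=k/n$. If $\kappa<8M$, take $c=0$ and let $y$ be the $i$-th coordinate vector. This suffices once $A_q\ge8M$. So assume that $\kappa\ge8M$. By Remark \ref{rem-adm} and compactness, we may also assume that the sequence is positive. Let $w$ be the weight from Proposition \ref{prop-loc}, and let $X$ be the union of its intact couples.

\smallskip
\emph{Step 1: choice of interpolation nodes.} For $B\subset[2k]$ with $|B|=n$, let $\Delta(B)=\det v_B>0$. By the Cauchy--Binet formula, the numbers $\Delta(B)^2$ define a probability distribution, and the probability that $j\in B$ equals $P_{jj}$. For $i\notin B$ write $v_i=\sum_{j\in B}L_{ij}v_j$. By Cramer's rule, $|L_{ij}|=\Delta(B')/\Delta(B)$, where $B'=(B\setminus\{j\})\cup\{i\}$. The Cauchy--Schwarz inequality gives
\[
\mathbb E\bigl(|L_{ij}|\,\mathbf 1_{\{j\in B,\ i\notin B\}}\bigr)=\sum_{B\ni j,\ B\not\ni i}\Delta(B)\Delta(B')\le\sqrt{P_{ii}P_{jj}} .
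\]
Since $w=1$ on $X$, it follows from \eqref{loc} that
\[
\mathbb E\sum_{j\in B}w_j^\alpha\le M,\qquad\mathbb E\sum_{i\in X\setminus B}\sum_{j\in B}w_j^\alpha|L_{ij}|\le\Bigl(\sum_jw_j^\alpha\sqrt{P_{jj}}\Bigr)^2\le M^2\kappa .
\]
Hence we can fix $B$ such that
\begin{equation}\label{goodB}
\sum_{j\in B}w_j^\alpha\le2M,\qquad\sum_{i\in X\setminus B}\sum_{j\in B}w_j^\alpha|L_{ij}|\le2M^2\kappa .
\end{equation}

Call $i\in X$ \emph{good} if $i\notin B$ and $\sum_{j\in B}w_j^\alpha|L_{ij}|\le8M^2$. By \eqref{goodB}, at most $2M+\kappa/4\le\kappa/2$ points of $X$ fail to be good. So there are at least $\kappa/2$ couples consisting of two good points; we call these couples good as well.

Put $u_j=w_j^{1/12}$ and $z_{ij}=w_j^{1/3}L_{ij}$. For good $i$ we have
\begin{equation}\label{zbound}
a_i=\sum_{j\in B}\sqrt{w_j}\,L_{ij}a_j=\sum_{j\in B}u_j^2z_{ij}a_j,\qquad|z_{ij}|\le8M^2u_j .
\end{equation}
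Moreover, by \eqref{goodB},
\begin{equation}\label{usum}
\sum_{j\in B}u_j\le\sum_{j\in B}u_j^q\le2M .
\end{equation}

\smallskip
\emph{Step 2: choice of the couple.} Fix distinct $j,l\in B$ and let $S=B\setminus\{j,l\}$. For good points $i<i'$, \eqref{zbound} gives
\[
\det(a_i,a_{i'},a_S)=u_j^2u_l^2\,(z_{ij}z_{i'l}-z_{il}z_{i'j})\det(a_j,a_l,a_S).
\]
By positivity, the left side has the sign $\sigma_i\sigma_{i'}$, where $\sigma_i=(-1)^{|S\cap[i]|}$. Consider the plane vectors $\zeta_i=\sigma_i(z_{ij},z_{il})$. The determinants $\det(\zeta_i,\zeta_{i'})$, $i<i'$, are nonzero and all have the same sign. Thus $\zeta_i$ turns monotonically as $i$ increases, through a total angle less than $\pi$.

For a good couple $\{i,i'\}$, let $\vartheta_{jl}$ be the angle between $\zeta_i$ and $\zeta_{i'}$. The couples do not interlace, so the sum of $\vartheta_{jl}$ over all good couples is at most $\pi$. By \eqref{usum}, some good couple therefore satisfies
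\begin{equation}\label{Theta}
\Theta:=\sum_{j,l\in B,\ j\ne l}u_ju_l\vartheta_{jl}\le\frac{8\pi M^2}{\kappa}.
\end{equation}

\smallskip
\emph{Step 3: the relation.} Label this couple $\{i,i'\}$ and choose $l\in B$ in such a way that $|z_{i'l}|$ is the largest of all the numbers $|z_{ij}|$, $|z_{i'j}|$, $j\in B$. Put $c=z_{il}/z_{i'l}$, so that $|c|\le1$. Then $z_{il}-cz_{i'l}=0$, and for $j\in B\setminus\{l\}$,
\[
|z_{ij}-cz_{i'j}|=\frac{|z_{ij}z_{i'l}-z_{il}z_{i'j}|}{|z_{i'l}|}\le2|z_{i'l}|\,\vartheta_{jl}\le16M^2u_l\vartheta_{jl}.
\]
By \eqref{zbound}, the relation \eqref{relation} holds with $y_j=u_j^2(z_{ij}-cz_{i'j})$ for $j\in B$ and $y_j=0$ otherwise. We have $|y_j|\le16M^2\Theta u_j$. Hence $\|y\|_q\le16M^2(2M)^{1/q}\Theta$ by \eqref{usum}, and \eqref{Theta} completes the proof.
\end{proof}

Lemma \ref{lem-one} applies equally to every subfamily of couples. This allows us to find many relations that do not rely too heavily on any one point.

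\begin{lem}\label{lem-many}
Let $a_1,\dots,a_{2k}\in\R^n$ be admissible, $0<p\le\infty$ and $q=\min\{p,1\}$. There are at least $k/4$ distinct couples $\{i_t,i_t'\}$ and numbers $c_t\in[-1,1]$ such that every sample vector satisfies
\[
\bigl\|(F_{i_t}-c_tF_{i_t'})_t\bigr\|_p\le C_q\,\frac nk\,\|F\|_p .
\]
\end{lem}

\begin{proof}
Let $\delta=2A_qn/k$. We choose the couples one at a time, together with coefficient vectors $y^1,y^2,\dots$ as in \eqref{relation}. The \emph{load} of a point $j$ is the sum of $|y^t_j|^q$ over the relations chosen so far. A couple is \emph{available} if it has not been chosen and both of its points have load at most $\delta^q$.

As long as at least $k/2$ couples are available, apply Lemma \ref{lem-one} to the subsequence formed by them. This gives a new couple, and a relation supported on the available couples with $\|y^t\|_q\le\delta$. In particular, no load ever exceeds $2\delta^q$. After $t$ steps the total load is at most $t\delta^q$, so at most $2t$ couples are unavailable. Hence the process runs for at least $k/4$ steps.

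Let $Y$ be the matrix with rows $y^t$. Then $(F_{i_t}-c_tF_{i'_t})_t=YF$, and
\[
\sum_j|y^t_j|^q\le\delta^q\quad\text{for all }t,\qquad\sum_t|y^t_j|^q\le2\delta^q\quad\text{for all }j .
\]
These bounds imply $\|YF\|_p\le2^{1/q}\delta\|F\|_p$. For $p\ge1$ this is Schur's test, and for $p<1$ it follows from the subadditivity of $|\cdot|^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
If $m\le N$, use the partition into single points. Otherwise we perform the following merging step.

Apply Lemma \ref{lem-many} to the first $2k$ terms, where $k=\lfloor m/2\rfloor\ge m/3$. For each chosen couple, delete $a_{i_t}$ and multiply $a_{i'_t}$ by $\rho_t=\|(c_t,1)\|_p$. We obtain an admissible sequence of length $m_1\le11m/12$. Each sample vector $F$ gives a sample vector $F^{(1)}$ of the new sequence.

Define $J_1:\R^{m_1}\to\R^m$ as follows. If $x$ is the entry corresponding to $i'_t$, put $c_tx/\rho_t$ in position $i_t$ and $x/\rho_t$ in position $i'_t$. All other entries keep their values and return to their original positions. Then $J_1$ is an isometry for $\|\cdot\|_p$, and by Lemma \ref{lem-many},
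\[
\|F-J_1F^{(1)}\|_p\le\eps_0\|F\|_p,\qquad\eps_0=C_qn/m .
\]

Repeat this step until the length is at most $N$. This produces lengths $m=m_0>\dots>m_{h-1}>N\ge m_h$, isometries $J_r$, vectors $F^{(r)}$ and errors $\eps_r=C_qn/m_r$. Since the lengths decrease geometrically,
\[
E:=\sum_{r<h}\eps_r^q\le(C_qn/N)^q .
\]
If $E>1$, the theorem holds with all $\gamma_i=0$. So let $E\le1$. The functional $\|\cdot\|_p^q$ is subadditive. Therefore $\|F^{(r+1)}\|_p^q\le(1+\eps_r^q)\|F^{(r)}\|_p^q$, and
\[
\|F-J_1\cdots J_hF^{(h)}\|_p^q\le\sum_{r<h}\eps_r^q\|F^{(r)}\|_p^q\le eE\,\|F\|_p^q .
\]

Only neighbors are merged at each step. Hence the original indices merged into a given surviving index form an interval, and we mark the survivor. Each entry of $F^{(h)}$ is a fixed multiple of the entry of $F$ at the corresponding marked point. So the $i$-th entry of $J_1\cdots J_hF^{(h)}$ is $\gamma_iF_{\iota(i)}$, with $\gamma_i$ independent of $F$. If $p=\infty$, then all $\rho_t=1$, and $\gamma_i$ is a product of numbers in $[-1,1]$.
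\end{proof}

\section{Bernstein type inequalities on general compact sets}\label{sec-general}

\subsection{Proof of Theorem \ref{thm-B}}
The restrictions to $\supp\mu$ of the functions $f\in V$ with $\|f\|_{L^p(\mu)}\le1$ form a bounded subset of a finite-dimensional subspace of $C(\supp\mu)$. They are therefore equicontinuous. Divide $K$ into finitely many short cells. Choose a point of $\supp\mu$ in each cell of positive measure, and attach the cells of measure zero to neighboring ones. In this way we obtain a partition of $K$ into cells $I_1<\dots<I_m$ of positive measure, and points $x_i\in I_i\cap\supp\mu$, such that $\tilde f=\sum_if(x_i)\mathbf 1_{I_i}$ satisfies
\begin{equation}\label{fine}
\|f-\tilde f\|_{L^p(\mu)}\le\min\{1,n/N\}\,\|f\|_{L^p(\mu)},\qquad f\in V .
\end{equation}

Let $u_1,\dots,u_n$ be the basis from Definition \ref{def-cheb}, and put
\[
a_i=\mu(I_i)^{1/p}\bigl(u_1(x_i),\dots,u_n(x_i)\bigr).
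\]
This sequence is admissible, because we can add finitely many points of $K$ to make the evaluation vectors span $\R^n$. For $f\in V$, the vector with entries $F_i=\mu(I_i)^{1/p}f(x_i)$ is a sample vector, and $\|F\|_p=\|\tilde f\|_{L^p(\mu)}$.

Apply Theorem \ref{thm-finite}. Let $R_j$ be the union of the cells $I_i$ over the $j$-th interval of indices, and let $\xi_j$ be the point $x_i$ with the marked index. On $I_i$ define
\[
g=\gamma_i\bigl(\mu(I_{\iota(i)})/\mu(I_i)\bigr)^{1/p}.
\]
Then $|g|\le1$ when $p=\infty$, and Theorem \ref{thm-finite} says that
\[
\Bigl\|\tilde f-g\sum_jf(\xi_j)\mathbf 1_{R_j}\Bigr\|_{L^p(\mu)}\le C_q\,\frac nN\,\|\tilde f\|_{L^p(\mu)} .
\]
Together with \eqref{fine}, this proves \eqref{osc}. \qed

\subsection{Proof of Theorem \ref{thm-A}}
We make two changes of variable. The first gives \eqref{bern} for $p=\infty$, and the second extends it to all $p$.

Equip $V$ with the uniform norm, and let $\delta_x\in V^*$ be evaluation at $x$. We claim that the continuous curve $x\mapsto\delta_x$ has length at most $Cn$.

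Apply Theorem \ref{thm-B} with $p=\infty$ and Lebesgue measure, and let $\eps=Cn/N$ be the factor in \eqref{osc}. Taking $f=1$ shows that $|1-g|\le\eps$ almost everywhere. Hence $|f(x)-f(\xi_j)|\le2\eps\|f\|_\infty$ almost everywhere on $R_j$, and by continuity everywhere on $\overline{R_j}$. Thus $\|\delta_x-\delta_y\|\le4\eps$ for $x,y\in\overline{R_j}$. For any fixed points $a=s_0<\dots<s_r=b$, refining by the endpoints of the $R_j$ gives
\[
\sum_{l=1}^r\|\delta_{s_l}-\delta_{s_{l-1}}\|\le4\eps(N+r).
\]
Letting $N\to\infty$ proves the claim.

Now take as a new variable the length of the curve over $[a,x]$ plus $(x-a)/(b-a)$. This is a continuous, strictly increasing function of $x$. After this change of variable, the interval is $[0,\Lambda]$ with $\Lambda\le Cn$, and every $f\in V$ is Lipschitz with $|f'|\le\|f\|_\infty$.

Choose finitely many points $y_l$ such that $\|f\|_\infty\le2\max_l|f(y_l)|$ on $V$. Then the unit ball of $V^*$ lies in the convex hull of the functionals $\pm2\delta_{y_l}$. So for almost every $t$,
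\[
f'(t)=\sum_lb_l(t)f(y_l)\quad\text{for all }f\in V,\qquad\sum_l|b_l(t)|\le2 .
\]
By triangulating this convex hull, we can choose the $b_l$ measurable.

Since $V$ is finite-dimensional, each $y_l$ lies in a small interval on which $|f-f(y_l)|\le\Lambda^{-1}\int_0^\Lambda|f|$ for all $f\in V$. Let $h_l$ be the uniform probability density on that interval plus the constant $\Lambda^{-1}$. Then $\int h_l=2$ and $|f(y_l)|\le\int|f|h_l$. The bounded kernel $k(t,u)=\sum_l|b_l(t)|h_l(u)$ therefore satisfies
\begin{equation}\label{kernel}
|f'(t)|\le\int_0^\Lambda k(t,u)|f(u)|\,du,\qquad\int_0^\Lambda k(t,u)\,du\le4 .
\end{equation}

Put
\[
\omega(u)=1+\int_0^\Lambda k(t,u)\,dt,\qquad W=\int_0^\Lambda\omega(u)\,du\le5\Lambda .
\]
The second change of variable is $s=W^{-1}\int_0^t\omega$, which maps $[0,\Lambda]$ onto $[0,1]$ and is bi-Lipschitz. Let $F(s)=f(t)$. Then $F'(s)=Wf'(t)/\omega(t)$, so $\|F'\|_\infty\le W\|F\|_\infty$. For $1\le p<\infty$ we use $\omega\ge1$, \eqref{kernel} and H\"older's inequality to get
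\begin{align*}
\int_0^1|F'|^p\,ds&=W^{p-1}\int_0^\Lambda|f'|^p\omega^{1-p}\,dt\le(4W)^{p-1}\int_0^\Lambda\!\!\int_0^\Lambda k(t,u)|f(u)|^p\,du\,dt\\
&\le(4W)^{p-1}\int_0^\Lambda|f|^p\omega\,du\le(4W)^p\int_0^1|F|^p\,ds .
\end{align*}
Since $4W\le Cn$, the theorem follows. \qed

\section{Marcinkiewicz type inequalities and quadrature formulas}\label{sec-appl}

\subsection{Proof of Theorem \ref{thm-MZ}}
Let $p<\infty$. In the notation of Theorem \ref{thm-B}, put $\lambda_j=\int_{R_j}|g|^p\,d\mu$. Then $\bigl(\sum_j\lambda_j|f(\xi_j)|^p\bigr)^{1/p}$ is the $L^p(\mu)$ norm of $g\sum_jf(\xi_j)\mathbf 1_{R_j}$. By \eqref{osc},
\[
\Bigl|\Bigl(\sum_j\lambda_j|f(\xi_j)|^p\Bigr)^{q/p}-\|f\|_{L^p(\mu)}^q\Bigr|\le\Bigl(C_q\frac nN\Bigr)^q\|f\|_{L^p(\mu)}^q .
\]
It remains to take $N$ to be a sufficiently large multiple of $n\eps^{-1/q}$, rounded up.

For the last assertion, choose a finite measure with support $E$ and apply Theorem \ref{thm-B} with $p=\infty$. Since $|g|\le1$, we obtain
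\[
(1-Cn/N)\max_E|f|\le\max_j|f(\xi_j)| .
\]
This gives \eqref{mesh} when $N\ge2Cn/\eps$. \qed

\subsection{Proof of Theorem \ref{thm-equal}}
We work on $[0,1]$ with the functions $F=f\circ\varphi$.

(i) Let $Q_j=[\frac{j-1}N,\frac jN]$. On $Q_j$ we have $|F-f(\xi_j)|\le\int_{Q_j}|F'|$. By H\"older's inequality and \eqref{bern},
\[
\Bigl\|F-\sum_jf(\xi_j)\mathbf 1_{Q_j}\Bigr\|_p\le\frac1N\|F'\|_p\le\frac12\|F\|_p .
\]
The assertion follows from the triangle inequality.

(ii) Let $V_0$ be the space of those $F$ with $\int_0^1F=0$. Since $1\in V$, it suffices to find $t_1<\dots<t_N$ such that $\sum_jG(t_j)=0$ for all $G\in V_0$. We may assume that $V_0\ne\{0\}$.

For $F\in V_0$, the function $r_F=(1+2F_+)/(1+\|F\|_1)$ is a positive probability density. Define $t_j(F)$ by $\int_0^{t_j(F)}r_F=(j-\frac12)/N$. These points are distinct and depend continuously on $F$. Their empirical distribution function differs from the distribution function of $r_F$ by at most $1/(2N)$. If $\|F\|_1=1$, then $\int Fr_F=\int F_+^2\ge\frac14$. Integration by parts and \eqref{bern} then give
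\[
\frac1N\sum_jF(t_j(F))\ge\int_0^1Fr_F-\frac{\|F'\|_1}{2N}\ge\frac14-\frac{C_*n}{2N}>0 .
\]
Fix an inner product on $V_0$, and define a continuous map $\Phi:V_0\to V_0$ by $\langle\Phi(F),G\rangle=\sum_jG(t_j(F))$. We have shown that $\langle\Phi(F),F\rangle>0$ whenever $\|F\|_1=1$. By the homotopy invariance of the Brouwer degree, $\Phi$ has a zero $F_0$. The points $\eta_j=\varphi(t_j(F_0))$ have the required property. \qed

\subsection{Proof of Corollary \ref{cor-exp}}
We first observe that a simplex is a finite union of parallelepipeds. In the simplex $\{t\in[0,\infty)^d:\sum t_r\le1\}$, the part where $\sum t_r\le d/(d+1)$ is covered by grid cubes of side $1/(d(d+1))$ that lie in the simplex. Every point has a barycentric coordinate that is at least $1/(d+1)$. Hence the $d+1$ parts of this kind, one for each vertex, cover the simplex.

It therefore suffices to treat a parallelepiped, and by an affine change of variables we may take it to be $[0,1]^d$. As a function of $x_r$ alone, $f$ belongs to the span of the exponentials $e^{\lambda_{l,r}x_r}$, $1\le l\le n$. This is a Chebyshev space of dimension at most $n$, and it does not depend on the other variables. Let $Y_r\subset[0,1]$ be a set satisfying \eqref{mesh} for this space, with $\eps/(2d)$ in place of $\eps$. Applying \eqref{mesh} in each variable in turn, we obtain
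\[
\max_{[0,1]^d}|f|\le\Bigl(1+\frac\eps{2d}\Bigr)^d\max_{Y_1\times\dots\times Y_d}|f|\le(1+\eps)\max_{Y_1\times\dots\times Y_d}|f| .
\]
The product set has at most $(Cdn/\eps)^d$ points. \qed

\end{document}
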